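# Simple groups of type $\mathrm F_\infty$ with uncountably many singularities in every action on the circle or the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct infinitely many simple groups of type $\mathrm F_\infty$ that act faithfully on both the circle and the line, but have no non-trivial action on either by homeomorphisms that are $C^1$ outside a countable set. We also obtain such groups of type $\mathrm F_n$ but not $\mathrm F_{n+1}$, for every $n\ge1$. This strengthens a theorem of Brothier and Seelig, which excludes piecewise projective actions with finitely many pieces.

## 1. Introduction

### Previous results

How irregular can the actions of a finitely presented simple group of circle homeomorphisms be forced to be? The best results we know are the following.

* Lodha [L] constructed such a group with no non-trivial piecewise linear (PL) or $C^1$ action on the circle. It is piecewise projective, and of type $\mathrm F_\infty$ [LZ].
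* Brothier and Seelig [BS] constructed infinitely many such groups of type $\mathrm F_\infty$ with no non-trivial piecewise projective action on the circle.
* Hyde and Lodha [HL] constructed simple groups of type $\mathrm F_\infty$ acting faithfully on both the line and the circle. These actions are PL.

For further obstructions to PL actions see [DEKK]. All the groups above, and the group $T\mathcal A$ of [BHM], consist of homeomorphisms that are locally projective outside a countable closed set. In particular they are groups of *countably singular diffeomorphisms* in the sense of [LMT].

### New results

A homeomorphism $g$ of the line or circle is *strictly differentiable* at $x$ if, in local coordinates, $(g(v)-g(u))/(v-u)$ has a finite limit as $u,v\to x$ with $u\ne v$. This holds whenever $g$ is $C^1$ near $x$. Let $\operatorname{Sing}(g)$ be the set of points where it fails.

**Theorem A.** *To each finitely generated subgroup $R$ of Thompson's group $F$ one can associate an explicit finitely generated infinite simple group $S(R)\le \mathrm{Homeo}_+(\mathbb R)$ with the following properties.*

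1. *$S(R)$ also acts faithfully and minimally on the circle, preserving orientation.*
2. *There are $b_1,b_2\in S(R)$ such that, for every non-trivial action $\rho$ of $S(R)$ by homeomorphisms of the circle or the line, $\operatorname{Sing}\rho(b_1)\cup\operatorname{Sing}\rho(b_2)$ has the cardinality of the continuum.*
3. *$S(R)$ is of type $\mathrm F_n$ if and only if $R$ is.*
4. *If $S(R_1)\cong S(R_2)$, then $\mathbb Z\times F\times R_1\cong \mathbb Z\times F\times R_2$.*

**Corollary B.** *There are infinitely many pairwise non-isomorphic simple groups of type $\mathrm F_\infty$ that act faithfully on the circle and on the line, preserving orientation, and have no non-trivial action on either by homeomorphisms with countable singular sets. For each $n\geq1$, the same holds with "type $\mathrm F_n$ but not $\mathrm F_{n+1}$" in place of "type $\mathrm F_\infty$".*

This improves the main theorem of [BS] in four ways:

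* $C^1$ pieces are excluded, not only projective ones.
* Countably many singular points are allowed. This conclusion fails for every group listed above.
* The groups are left-orderable, and the conclusion covers actions on the line.
* Every finiteness length $n\ge1$ occurs.

Simple groups separated by finiteness properties were first constructed in [SWZ]. To our knowledge, ours are the first that act non-trivially on the circle or the line. The recently announced embedding theorem into simple groups of type $\mathrm F_\infty$ [O] does not give such examples, since its statement provides no action on a one-manifold.

The word "countable" in Corollary B cannot be replaced by "closed and of measure zero", for any countable group of circle homeomorphisms. Indeed, blowing up a countable dense invariant set gives a faithful action that is locally affine outside a null Cantor set (compare [LMT, §1]).

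Brothier and Seelig remark that they know no forest-skein group without $C^1$ actions on the circle [BS, §2.4.1]. Our method shows that their own groups are examples.

**Theorem C.** *The simple groups $[G_n,G_n]$, $n\ge3$, of [BS] have no non-trivial piecewise $C^1$ action on the circle.*

Here *piecewise $C^1$* means $C^1$ on each of finitely many closed arcs covering the circle.

### Sources of the method

We use exotic automorphisms of the ternary Thompson groups. That these exist, and form a copy of $F$, is due to Brin–Guzmán [BG] and Olukoya [Ol]; we give a direct construction. Passing to the centraliser of a twisted translation is modelled on [HL], especially on Belk's description of their groups recorded there. The cube complex in §4 is a version of the germ complex of [BHM], and the use of quasi-retracts follows [SWZ]. The simplicity argument is that of Higman and Epstein.

Theorem 2.3 is close to rigidity results in [BMRT], and we prove the form we need. That accumulating crossings obstruct $C^1$ regularity is also known; see [BF, BLT]. The new point is to produce this obstruction along a whole Cantor set inside a simple group of type $\mathrm F_\infty$.

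### Conventions and quoted results

Groups act on the left, supports are closed, and $H'=[H,H]$. We use the Bestvina–Brady Morse lemma [BB] and the following facts.

**(T1)** [Br; Ge, Ch. 7] Suppose a group acts on an $(n-1)$-connected simplicial or cube complex, with finitely many orbits of cells of dimension at most $n$ and with cell stabilisers of type $\mathrm F_n$. Then it is of type $\mathrm F_n$. Type $\mathrm F_n$ is closed under extensions and passes to and from finite index subgroups. The group $F$ and its ternary analogues are of type $\mathrm F_\infty$.

**(T2)** [A] Let $G,Q$ be finitely generated. Suppose $r:G\to Q$ and $\iota:Q\to G$ are Lipschitz for word metrics and $r\iota=\mathrm{id}$. If $G$ is of type $\mathrm F_n$, so is $Q$.

**(T3)** [BGK] For each $n\ge1$, $F$ has a subgroup of type $\mathrm F_n$ but not $\mathrm F_{n+1}$.

**(T4)** [Ru] Consider two groups of circle homeomorphisms. Suppose that in each, for every open arc $I$, the elements supported in $I$ act minimally on $I$. Then every isomorphism between the groups is induced by a homeomorphism.

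**(T5)** [N, Ch. 2; DNR, Ch. 3] A subgroup of $\mathrm{Homeo}_+(S^1)$, or a finitely generated subgroup of $\mathrm{Homeo}_+(\mathbb R)$, either has a closed discrete orbit or has a unique minimal set, which is perfect. A group acting freely on the line or circle by orientation-preserving homeomorphisms is abelian (Hölder).

## 2. An obstruction that persists in every action

Let $C$ be a circle. An *arc* is a non-empty connected open subset of $C$ that is not dense. For $\Gamma\le\mathrm{Homeo}_+(C)$ and an arc $I$, put
$$\Gamma(I)=\{g\in\Gamma:\operatorname{supp}g\subset I\},\qquad \Gamma_I=\Gamma(I)',\qquad \Gamma^+=\langle\Gamma_I: I\text{ an arc}\rangle .$$
Throughout this section $\Gamma$ is *locally moving*: for every arc $I$, the group $\Gamma(I)$ has no fixed point in $I$. Its orbits in $I$ then accumulate at both ends of $I$.

**Lemma 2.1.**

(a) *Let $g_1,\dots,g_m\in\Gamma(I)$ and let $A\subset I$ be compact. There are $g_i^*\in\Gamma_I$ agreeing with $g_i$ on $A$, such that $\langle g_1^*,\dots,g_m^*\rangle'=\langle g_1,\dots,g_m\rangle'$. In particular, $\Gamma_I$ is perfect and has the same orbits as $\Gamma(I)$.*

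(b) *If arcs $I_\alpha$ cover the arc $I$, then $\Gamma_I\le\langle\Gamma_{I_\alpha}\rangle$.*

(c) *$\Gamma^+$ acts minimally on $C$, and can map any arc into any other.*

*Proof.* (a) Enlarge $A$ to a closed interval containing all the supports. Choose $h_i\in\Gamma(I)$ with $A,h_1A,\dots,h_mA$ pairwise disjoint. Put $g_i^*=g_i\cdot h_ig_i^{-1}h_i^{-1}$. The second factors commute with one another and with all the $g_j$, which gives the claim.

(b) Write $I=(c,d)$. An element $g\in\Gamma_I$ is a product of commutators of elements supported in some $[a,b]\subset I$. Choose $I_\alpha\ni a$. Consider the group generated by the $\Gamma_J$, where $J\subset(a,d)$ is contained in some $I_\beta$. It fixes $a$ and has no fixed point in $(a,d)$. So it contains an element $h$ with $h[a,b]\subset I_\alpha$, and then $hgh^{-1}\in\Gamma_{I_\alpha}$.

(c) Suppose there were a proper non-empty closed invariant set, and let $a$ be an endpoint of a complementary interval. For a small arc $I\ni a$, the group $\Gamma_I$ moves $a$ into that interval, a contradiction. To map $(a,b)$ into $J$, first move $a$ into $J$, then contract towards its image as in (b). ∎

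**Lemma 2.2.** *Let $A,B$ be commuting groups acting on the line or circle, preserving orientation, with $A$ finitely generated. Then $A'$ or $B'$ has a fixed point.*

*Proof.* If $A$ has a closed discrete orbit, it acts on that orbit through a cyclic group, so $A'$ has a fixed point. Otherwise $A$ has a unique minimal set $\Lambda$, which $B$ preserves. Collapse the closure of each complementary interval of $\Lambda$ to a point. This gives a line or circle on which $A$ acts minimally.

On the quotient, the fixed set of an element of $B$ is closed and $A$-invariant, hence empty or everything. By Hölder's theorem $B'$ acts trivially on the quotient. So $B'$ fixes every point that was not collapsed. ∎

**Theorem 2.3.** *Suppose that $\Gamma$ also satisfies*

> **(FG)** *for all arcs $I,I^+$ with $\overline I\subset I^+$, there is a finitely generated group $H$ with $\Gamma(I)\le H\le\Gamma(I^+)$.*

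*Let $\Gamma^+$ act non-trivially on $M=\mathbb R$ or $S^1$, preserving orientation. Then for every arc $J$ there is a strictly monotone $\Gamma_J$-equivariant map $\varphi$ from $J$ to a $\Gamma_J$-invariant open interval of $M$.*

*Proof.* After restricting to a component of the set of moved points, we may assume there is no global fixed point. For $x\in M$, let $U_I(x)$ be the component of $M\setminus\operatorname{Fix}(\Gamma_I)$ containing $x$. It is empty if $\Gamma_I$ fixes $x$, and it is always $\Gamma_I$-invariant.

Let $I,J$ be arcs with disjoint closures, so that $\Gamma_I$ and $\Gamma_J$ commute. The following conditions are equivalent:
$$U_I(x)\not\subset U_J(x);\qquad U_I(x)\cap\operatorname{Fix}(\Gamma_J)\neq\emptyset;\qquad U_J(x)\subsetneq U_I(x).\tag{1}$$
The first implies the second by connectedness, and the third clearly implies the first. Assume the second. If $U_I(x)=M$, the third is immediate. Otherwise $U_I(x)$ is an interval, and the $\Gamma_I$-invariant set $U_I(x)\cap\operatorname{Fix}(\Gamma_J)$ accumulates at both its ends. This gives the third.

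In particular, $U_I(x)$ and $U_J(x)$ are always nested. Write $J\prec_xI$ if $\overline I\cap\overline J=\emptyset$ and (1) holds. Call $p\in C$ *dominated at $x$* if $p\in J\prec_x I$ for some arcs $I,J$.

*Step 1: some point is not dominated at $x$.* Otherwise $C$ is covered by finitely many arcs $J_i$ with $J_i\prec_xI_i$. Choose a finite cover $\mathcal A$ of $C$ by arcs so small that:

* each member lies in some $J_i$;
* if $A,B\in\mathcal A$, $A\subset J_i$ and $B$ meets $I_i$, then $\overline A\cap\overline B=\emptyset$.

Choose $A\in\mathcal A$ with $U_A(x)$ maximal under inclusion, and choose $i$ with $A\subset J_i$. Then $U_A(x)\subsetneq U_{I_i}(x)$. For each $B\in\mathcal A$ meeting $I_i$, nestedness and maximality give $U_B(x)\subset U_A(x)$.

If $U_A(x)$ is empty, all these $\Gamma_B$ fix $x$. By Lemma 2.1(b) so does $\Gamma_{I_i}$, a contradiction. If it is non-empty, each $\Gamma_B$ preserves it, because $\Gamma_B$ commutes with $\Gamma_A$ and $\Gamma_Bx\subset U_A(x)$. So $\Gamma_{I_i}$ preserves the interval $U_A(x)$ and fixes its endpoints. One of these lies in $U_{I_i}(x)$, again a contradiction.

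*Step 2: at most one point is not dominated at $x$.* Suppose $p\ne q$ are both undominated. Choose arcs with $p\in I$, $\overline I\subset I^+$, $q\in J$, $\overline J\subset J^+$ and $\overline{I^+}\cap\overline{J^+}=\emptyset$. By (1),
$$U_{I^+}(x)\subset U_J(x)\subset U_{J^+}(x)\subset U_I(x)\subset U_{I^+}(x).$$
So these four sets are equal to one set $U$.

By Lemma 2.1(b), there are arbitrarily small arcs $A$ with $U_A(x)\neq\emptyset$. If $A$ is small enough, $\overline A$ misses $\overline I$ or $\overline J$, and then $U_A(x)\subset U$ by (1). Thus $U$ is non-empty, so it is a line or a circle.

By (FG) and Lemma 2.1(a), there is a finitely generated $H^*\le\Gamma_{I^+}$ whose derived subgroup contains $\Gamma_I$. The groups $H^*$ and $\Gamma_J=\Gamma_J'$ commute and preserve $U$. Neither derived subgroup has a fixed point in $U$. This contradicts Lemma 2.2.

*Step 3: a continuous equivariant map.* Let $\pi(x)$ be the unique point not dominated at $x$. The map $\pi:M\to C$ is $\Gamma^+$-equivariant, hence non-constant. If $J\prec_xI$, then $J\prec_{x'}I$ for every $x'\in U_I(x)$, by the second condition in (1). So the graph of $\pi$ is closed. Since $C$ is compact, $\pi$ is continuous.

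*Step 4: the map $\varphi$.* By Lemma 2.1(c), it suffices to treat a single arc $J$. Choose a compact interval in $M$ whose image under $\pi$ is neither a point nor all of $C$. Let $J=(a,b)$ have closure in this image.

Call a component of $\pi^{-1}(J)$ *full* if it is a relatively compact interval with one endpoint mapped to $a$ and the other to $b$. There is a full component $V$ inside the chosen compact interval. By uniform continuity on compact sets, the full components form a locally finite family. The group $\Gamma_J$ permutes them, preserving their linear or cyclic order, so it acts on them through a cyclic group. Being perfect, it preserves $V$.

Orient $V$ from the endpoint over $a$ to the endpoint over $b$, and put
$$\varphi(p)=\min\{x\in V:\pi(x)=p\}\qquad(p\in J).$$
The set on the right is compact and non-empty. The map $\varphi$ is equivariant, and it is strictly increasing by the intermediate value theorem. ∎

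A *horseshoe* for a pair $(b_1,b_2)$ is a non-degenerate compact interval $E$ such that $b_1E$ and $b_2E$ lie in $E$ and have disjoint interiors.

**Proposition 2.4.** *In the setting of Theorem 2.3, let $b_1,b_2\in\Gamma_J$. Let $Z$ be the set of $\xi\in J$ such that every interval $(\xi-\varepsilon,\xi)$ contains a horseshoe for $(b_1,b_2)$. Then there is an injection $\eta:Z\to M$ with the following property. At each $\eta(\xi)$, at least one of $b_1,b_2$ fails to be strictly differentiable, even after restriction to a suitable side of $\eta(\xi)$.*

*Proof.* Orient the target of $\varphi$ so that $\varphi$ is increasing. Put $\eta(\xi)=\lim_{p\uparrow\xi}\varphi(p)$. This is strictly increasing in $\xi$.

Being a horseshoe is expressed by inequalities between the endpoints and their images. So if $[u,v]\subset J$ is a horseshoe, so is $[\varphi(u),\varphi(v)]$. We obtain pairwise disjoint horseshoes $E_k\subset M$ converging to $\eta(\xi)$ from the left.

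Suppose both $b_i$ were strictly differentiable from the left at $\eta(\xi)$. Each $b_i$ has a fixed point in every $E_k$, so both derivatives equal $1$. Then $|b_iE_k|/|E_k|\to1$ for $i=1,2$. This contradicts $|b_1E_k|+|b_2E_k|\le|E_k|$. ∎

## 3. The construction

### Triadic maps

Let $D=\mathbb Z[1/3]$. The *parity* of $a\in D$ is its class in $D/2D\cong\mathbb Z/2$. Both classes are dense in $\mathbb R$. A *triadic interval* is an interval $[a,b]$ with $a<b$ in $D$.

An increasing homeomorphism between intervals is *triadic PL* if it has a locally finite set of breakpoints, all in $D$, and its pieces have the form $x\mapsto3^kx+c$ with $k\in\mathbb Z$, $c\in D$. Such a map either preserves all parities or changes all of them.

Let $\mathcal N$ be the group of parity-preserving triadic PL homeomorphisms of $\mathbb R$. For a triadic interval $J$, the subgroup $\mathcal N(J)$ of elements supported in $J$ is a ternary Higman–Thompson group. It is of type $\mathrm F_\infty$ [Br, §4].

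**Lemma 3.1.** *Let $a_0<\dots<a_m$ and $a_0'<\dots<a_m'$ be points of $D$, with $a_i$ and $a_i'$ of equal parity. Some $\nu\in\mathcal N$ sends each $a_i$ to $a_i'$. If $a_0=a_0'$ and $a_m=a_m'$, it can be chosen in $\mathcal N([a_0,a_m])$.*

*Proof.* Cut $[a_i,a_{i+1}]$ and $[a_i',a_{i+1}']$ into pieces of length $3^{-k}$, with $k$ large. The two numbers of pieces have the same parity. Trisecting a piece adds two, so we can equalise the numbers and match the pieces affinely. Extend by translations at both ends. ∎

### Exotic maps

Put $p_i(x)=(x+i)/3$ for $i=0,1,2$. For a word $u=i_1\cdots i_k$, put $p_u=p_{i_1}\cdots p_{i_k}$ and $[u]=p_u([0,1])$. Let $K\cong\{0,2\}^{\mathbb N}$ be the middle-thirds Cantor set, and let
$$W=\{u1:u\in\{0,2\}^*\}.$$
The intervals $[w]$, $w\in W$, are the closures of the gaps of $K$. They are pairwise disjoint, and we order $W$ by their position.

Thompson's group $F$ acts faithfully on $K$ by order-preserving prefix replacements. Extend each element affinely over the gaps. From now on, $F$ denotes this group of triadic PL homeomorphisms of $[0,1]$. It acts on $W$ by order automorphisms, with $fp_w=p_{f(w)}$.

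Identify a sequence $(w_1,w_2,\dots)\in W^{\mathbb N}$ with the point $\bigcap_k[w_1\cdots w_k]$. This embeds $W^{\mathbb N}$, ordered lexicographically, as an ordered subset of $[0,1]$. The subset is dense, since it contains every point whose ternary expansion ends in $111\cdots$. For $f\in F$ define
$$\tau_f(w_1,w_2,w_3,\dots)=(w_1,f(w_2),f(w_3),\dots).$$
This is an increasing bijection of a dense set, so it extends uniquely to a homeomorphism of $[0,1]$. Extend it to $\mathbb R$ by $\tau_f(x+1)=\tau_f(x)+1$.

The map $f\mapsto\tau_f$ is a homomorphism. Each $\tau_f$ preserves every $[w]$ with $w\in W$, and therefore fixes $K$ pointwise. Checking on $W^{\mathbb N}$ gives the following identities on $[0,1]$:
$$\tau_fp_0=p_0\tau_f,\qquad\tau_fp_2=p_2\tau_f,\qquad\tau_fp_w=p_w\,f\,\tau_f\quad(w\in W).\tag{2}$$

**Lemma 3.2.** *Each $\tau_f$ preserves $D$ and parity, and normalises $\mathcal N$. If $\tau_f$ is affine on a non-degenerate interval, then $f=1$.*

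*Proof.* For a ternary word $u$, let $q_u$ be obtained from $p_u$ by replacing each factor $p_1$ with $p_1f$. By (2), $\tau_fp_u=q_u\tau_f$. The map $q_u$ is triadic PL. Since $f$ fixes $0$, it preserves parity, so $\tau_f(p_u(0))=q_u(0)$ lies in $D$ and has the parity of $p_u(0)$. Every point of $D\cap[0,1)$ has the form $p_u(0)$. This proves the first assertion.

Given $\nu\in\mathcal N$, cover $\mathbb R$ by a locally finite family of intervals $m+[u]$, each mapped affinely by $\nu$ onto some $m'+[u']$, where $m,m'\in\mathbb Z$. On $\tau_f(m+[u])$ we have
$$\tau_f\nu\tau_f^{-1}(x)=m'+q_{u'}q_u^{-1}(x-m).$$
Hence $\tau_f\nu\tau_f^{-1}\in\mathcal N$.

Finally, suppose $\tau_f$ is affine on an interval. By periodicity it is affine on some $[u]$, where $u=w_1\cdots w_k$ with $w_i\in W$ and $k\geq1$. We have $\tau_fp_u=p_vf\tau_f$, where $v=w_1f(w_2)\cdots f(w_k)$. So $f\tau_f$ is affine on $[0,1]$, hence is the identity. Restricting to $K$ gives $f=1$. ∎

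### The groups

For $u\in\{0,2\}^*$ and $H\le F$, let $H^u\le F$ be the copy $p_uHp_u^{-1}$, extended by the identity outside $[u]$. Fix a non-trivial $y\in F$ supported in $[2]=[2/3,1]$, and put $z=y^2$. Given a finitely generated $R\le F$, set
$$Q=F^{00}\times R^{02}\cong F\times R .$$
The element $z$ has infinite order and commutes with $Q$, and $\langle z\rangle\cap Q=1$.

Let $\mathcal P$ be the set of $g\in\mathrm{Homeo}_+(\mathbb R)$ with the following property. There is a locally finite set $B\subset D$ such that, on each component of $\mathbb R\setminus B$, the map $g$ agrees with some $\nu\tau_q$, where $\nu\in\mathcal N$ and $q\in Q$.

By Lemma 3.2, $\mathcal P$ is a group preserving $D$ and parity, and the element $q$ is uniquely determined on each piece. We call it the *label* of the piece. Write $\ell_g(x^-)$ and $\ell_g(x^+)$ for the labels immediately to the left and right of $x$. Then
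$$\ell_{gh}(x^\pm)=\ell_g(h(x)^\pm)\,\ell_h(x^\pm).\tag{3}$$
The elements with all labels trivial are exactly those of $\mathcal N$.

Let $\mathcal P(J)$ be the subgroup of elements supported in a triadic interval $J$. By Lemma 3.1, some element of $\mathcal N$ maps $\tau_q(J)$ onto $J$. Consequently:
$$\text{for each }q\in Q,\text{ some element of }\mathcal P(J)\text{ has constant label }q\text{ on }J.\tag{4}$$

Now define the twisted translation
$$t(x)=\tau_z(x)+1.$$
It maps each integer $m$ to $m+1$, so $C=\mathbb R/\langle t\rangle$ is a circle. It changes parity, normalises $\mathcal N$, and commutes with $\tau_q$ for $q\in Q$. So it normalises $\mathcal P$, and conjugation by $t$ preserves labels.

**Definition.** $G=\{g\in\mathcal P:gt=tg\}$ and $S(R)=[G,G]$.

Call $[a,b]$ *short* if $b<t(a)$. If $g\in\mathcal P$ is supported in a short interval, put $\bar g=\prod_{k\in\mathbb Z}t^kgt^{-k}\in G$.

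**Lemma 3.3.**

(a) *If $h\in\mathcal P$ and the triadic intervals $J$ and $hJ$ are short, then $h|_J$ extends to an element of $G$.*

(b) *$G$ acts faithfully on $C$. For an arc $I$ with lift $\tilde I$, the group $G(I)$ consists of the $\bar g$ with $g\in\mathcal P$ supported in $\tilde I$. It is transitive on the even points of $\tilde I$ and acts minimally on $I$. In particular $G$ is locally moving.*

(c) *For every cover $\mathcal U$ of $C$ by arcs, the groups $G(I)$, $I\in\mathcal U$, generate $G$.*

*Proof.* (a) Let $J=[a,b]$. By Lemma 3.1, extend $h|_J$ by a map $[b,t(a)]\to[h(b),th(a)]$ coming from $\mathcal N$. Then extend $t$-equivariantly.

(b) If $g\in G$ acts trivially on an arc, it agrees on each lift with some $t^k=\tau_{z^k}+k$. Then $\tau_{z^kq^{-1}}$ is affine on an interval for some $q\in Q$. Lemma 3.2 gives $z^k\in Q$, so $k=0$. This proves faithfulness and the description of $G(I)$.

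By Lemma 3.1, $G(I)$ is transitive on increasing pairs of even points of $\tilde I$. The remaining assertions follow.

(c) Let $H$ be the subgroup generated. By (b) and connectedness, $H$ is transitive on the even points of $\mathbb R$. Likewise, the stabiliser of $0$ in $H$ is transitive on the even points of $(0,1)$.

Let $g\in G$. Multiplying by an element of $H$, we may assume $g(0)=0$. Choose $I\in\mathcal U$ with a lift $\tilde I\ni0$. By Lemma 3.1, the restriction of $g$ to a small triadic interval around $0$ extends to an element of $G(I)$. So we may assume that $g$ is the identity near $0$, and hence near $1$.

Now $g=\bar g_0$, with $g_0$ supported in some $[a,b]\subset(0,1)$ with $b$ even. Choose $h\in H$ fixing $0$ with $h(b)\in\tilde I$. Then $hgh^{-1}\in G(I)$, so $g\in H$. ∎

## 4. Finiteness properties

**Proposition 4.1.** *If $Q$ is of type $\mathrm F_n$, where $n\ge1$, then so is $\mathcal P(J)$ for every triadic interval $J$.*

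*Proof.* Let $P=D\cap\operatorname{int}J$. Let $Y$ be the star with centre $*$ and leaf set $Q$. Let $X$ be the cube complex of functions $s:P\to Y$ that equal the leaf $1$ at all but finitely many points. It is a directed union of finite products of trees, so it is contractible.

For $g\in\mathcal P(J)$ and $p\in P$, let $\theta(g,p)$ be the automorphism of $Y$ given on leaves by
$$q\mapsto\ell_g(p^+)\,q\,\ell_g(p^-)^{-1}.$$
It fixes $1$ for all but finitely many $p$. By (3), the formula $(gs)(gp)=\theta(g,p)s(p)$ defines an action of $\mathcal P(J)$ on $X$.

The number of coordinates of a vertex equal to $*$ extends to an invariant Morse function. The descending link at a vertex of height $k$ is the join of $k$ copies of the discrete set $Q$, so it is $(k-2)$-connected. By the Morse lemma, the subcomplex $X_n$ spanned by the vertices of height at most $n$ is $(n-1)$-connected.

A cube of $X_n$ is specified by disjoint sets $P_0,P_1\subset P$ with $|P_0|+|P_1|\le n$, and by elements $q_p\in Q$ for $p\notin P_0$, almost all trivial. Its $p$-coordinate is $*$ for $p\in P_0$, the edge $[q_p,*]$ for $p\in P_1$, and the leaf $q_p$ otherwise. Call the cube *standard* if all $q_p=1$.

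Given a cube, we can define from left to right a step function $\lambda:J\to Q$ such that $\lambda(p^+)q_p\lambda(p^-)^{-1}=1$ for all $p\notin P_0$. By (4), $\lambda$ is the label function of some element of $\mathcal P(J)$. This element carries the cube to a standard one. By Lemma 3.1, $\mathcal N(J)$ has finitely many orbits of standard cubes in $X_n$. So $\mathcal P(J)$ has finitely many orbits of cubes in $X_n$.

The stabiliser of a standard cube consists of the elements that fix $P_0\cup P_1$ pointwise and have constant label on each component of $J\setminus P_0$. These labels define a homomorphism to $Q^{|P_0|+1}$, which is onto by (4). Its kernel is the product of the groups $\mathcal N(J_i)$, where the $J_i$ are the intervals into which $P_0\cup P_1$ cuts $J$. So the stabiliser is of type $\mathrm F_n$, and (T1) applies. ∎

**Proposition 4.2.** *$G$ is finitely generated and satisfies (FG). It is of type $\mathrm F_n$ if and only if $Q$ is.*

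*Proof.* Suppose $Q$ is of type $\mathrm F_n$. Let $G$ act on the contractible simplicial complex whose simplices are all the non-empty finite subsets of $\bar D=D/\langle t\rangle$. A $k$-element subset lifts to points
$$a_1<\dots<a_k<a_{k+1}=t(a_1).$$
Two such sequences with the same parities are matched by an element of $G$: apply Lemma 3.1 and extend $t$-equivariantly. So there are at most $2^k$ orbits of $k$-element subsets.

The pointwise stabiliser of the subset has finite index in its setwise stabiliser. Each of its elements acts on the preimage of the subset as a power $t^m$. The homomorphism $m$ to $\mathbb Z$ has kernel $\prod_{i=1}^k\mathcal P([a_i,a_{i+1}])$. By Proposition 4.1 and (T1), $G$ is of type $\mathrm F_n$.

Since $Q$ is finitely generated, so are $G$ and all the groups $\mathcal P(J)$. For (FG), choose a triadic interval $J$ between lifts of $I$ and $I^+$, and take $H=\{\bar g:g\in\mathcal P(J)\}$.

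Conversely, define $r:G\to Q$ by $r(g)=\ell_g(0^+)$. By (3), $r(sg)=\ell_s(g(0)^+)\,r(g)$. Each $s\in G$ has only finitely many labels, because its label function is $t$-periodic. So $r$ is Lipschitz for right-invariant word metrics. The homomorphism $q\mapsto\tau_q$ from $Q$ to $G$ is a right inverse of $r$. Now apply (T2). ∎

## 5. Simplicity and finite index

**Proposition 5.1.** *$S(R)=G^+$, and this group is simple.*

*Proof.* Cover $C$ by arcs so small that any two lie in a common arc. By Lemma 3.3(c), $G$ is generated by elements that commute modulo the normal subgroup $G^+$. Hence $G'=G^+$.

Let $N\ne1$ be normal in $G^+$. Choose $h\in N$ and an arc $U$ with $hU\cap U=\emptyset$. For $a,b\in G_U$, the element $c=aha^{-1}h^{-1}\in N$ is the product of $a$ and an element supported in $hU$. So $[a,b]=[c,b]\in N$. As $G_U$ is perfect, $G_U\le N$. The $G^+$-translates of $U$ cover $C$ by Lemma 2.1(c). Lemma 2.1(b) then gives $N=G^+$. ∎

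**Proposition 5.2.** *$S(R)$ has finite index in $G$.*

*Proof.* Since $G$ is finitely generated, it suffices to show that every homomorphism $\chi:G\to\mathbb R$ is zero. Let $\mathcal P_c$ and $\mathcal N_c$ be the compactly supported subgroups of $\mathcal P$ and $\mathcal N$.

For $g\in\mathcal P_c$, choose a triadic interval $J\supset\operatorname{supp}g$ and an element $h\in\mathcal P$ with $hJ$ short. Put
$$\chi_0(g)=\chi\big(\overline{hgh^{-1}}\big).$$
By Lemma 3.3(a), this does not depend on $h$. Comparing two choices of $J$ with a larger interval shows that it does not depend on $J$. Thus $\chi_0$ is a homomorphism on $\mathcal P_c$, invariant under conjugation by $\mathcal P$ and by $t$. By Lemma 3.3(c), it suffices to prove $\chi_0=0$.

*Step 1: $\chi_0$ vanishes on $\mathcal N_c$.* Let $V$ be the real vector space of homomorphisms $\mathcal N_c\to\mathbb R$ that are invariant under conjugation by $\mathcal N$. Homeomorphisms normalising $\mathcal N$ act linearly on $V$. We claim that $\dim V\le1$ and that $\sigma(x)=x+1$ acts as $-1$.

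For $i\in\mathbb Z$, let $e_i\in\mathcal N$ be the identity on $(-\infty,i]$, have slope $3$ on $[i,i+1]$, and be translation by $2$ on $[i+1,\infty)$. Then
$$e_{i-1}e_ie_{i-1}^{-1}=e_{i+2},\qquad\sigma e_i\sigma^{-1}=e_{i+1}.$$
Consider the subdivisions of $\mathbb R$ obtained from the integer subdivision by finitely many trisections. By induction, each is mapped to the integer subdivision, affinely on pieces, by a product of the $e_i$. Every element of $\mathcal N_c$ maps one such subdivision to another, affinely on pieces. Hence $\langle e_i:i\in\mathbb Z\rangle$ contains $\mathcal N_c$, and equals $\mathcal N_c\rtimes\langle e_0\rangle$.

Any $\psi\in V$ extends to this group with $\psi(e_0)=0$. Then $\psi(e_i)=0$ for even $i$, and $\psi(e_i)=\psi(e_1e_0^{-1})$ for odd $i$. So $\psi$ is determined by $\psi(e_1e_0^{-1})$, and $\psi(e_2e_1^{-1})=-\psi(e_1e_0^{-1})$. This proves the claim.

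If $V\ne0$, then $t=\sigma\tau_y^2$ acts on $V$ by a negative scalar. Since $\chi_0|_{\mathcal N_c}\in V$ is $t$-invariant, it is zero.

*Step 2: $\chi_0=0$.* Fix $q\in Q$. Let $c(J)$ be the value of $\chi_0$ on an element of $\mathcal P(J)$ with constant label $q$ on $J$. It is well defined by (4) and Step 1, and it is additive under subdivision of $J$.

By invariance under $\mathcal N$ and $t$, it depends only on the parity of the length of $J$. An interval of even length can be cut into two intervals of even length, or into two of odd length. So $c_{\rm even}=2c_{\rm even}=2c_{\rm odd}$, and $c=0$.

Finally let $g\in\mathcal P_c$. Choose points $a_0<\dots<a_m$ of $D$ such that $g$ is supported in $[a_0,a_m]$ and has constant label on each $[a_i,a_{i+1}]$. By Lemma 3.1, there is $\nu\in\mathcal N_c$ such that $\nu g$ fixes every $a_i$. Then $\nu g$ is a product of elements of the kind just considered. So $\chi_0(g)=0$. ∎

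## 6. Proofs of Theorem A and Corollary B

By Propositions 4.2, 5.1 and 5.2, $S=S(R)$ is finitely generated and simple. It is a non-trivial subgroup of $\mathrm{Homeo}_+(\mathbb R)$, so it is infinite.

**Part (1)** follows from Lemmas 3.3(b) and 2.1(c).

**Part (2).** Choose $f_1,f_2\in F^{00}\le Q$ mapping $E=[0002]$ onto $[00020]$ and $[00022]$ respectively. Then $E$ is a horseshoe for $(f_1,f_2)$. Its endpoints lie in $K$, so $\tau_{f_i}E=E$. By (2),
$$\tau_{f_i}(p_wE)=p_w(f_iE)\qquad\text{for all }w\in W.$$
Thus **every gap of $K$ contains a horseshoe for $(\tau_{f_1},\tau_{f_2})$** in its closure.

Let $g_i\in\mathcal P$ equal $\tau_{f_i}$ on $[0,1/3]$ and the identity elsewhere. Let $J\subset C$ be an arc containing the image of $[0,1/3]$. By Lemma 2.1(a), there are $b_i\in G_J\le S$ agreeing with $\bar g_i$ on that image.

All but countably many points of $K\cap[0,1/3]$ are limits of gaps from the left. So the set $Z$ of Proposition 2.4 has the cardinality of the continuum. Every action of $S=G^+$ preserves orientation, because $S$ is infinite and simple. Since $G$ is locally moving and satisfies (FG), Proposition 2.4 gives (2).

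**Part (3).** By Propositions 4.2 and 5.2, $S$ is of type $\mathrm F_n$ if and only if $Q\cong F\times R$ is. By (T1) and (T2), this holds if and only if $R$ is.

**Part (4).** For $x\in C$, let $\Lambda_x^+$ be the group of germs at $x$ of elements of $S$ that are the identity on a left neighbourhood of $x$. Define $\Lambda_x^-$ symmetrically. We claim that
$$\Lambda_x^\pm=1\quad(x\notin\bar D),\qquad\Lambda_x^\pm\cong\mathbb Z\times Q\quad(x\in\bar D).$$
An element acting trivially on an arc acts trivially on its lifts, by the proof of Lemma 3.3(b). So we may compute on $\mathbb R$.

Near a point $x\notin D$, an element has the form $\nu\tau_q$, with $\nu$ affine near $\tau_q(x)$. If it is the identity on one side of $x$, then $q=1$, and it is the identity near $x$.

The group $G$ normalises $S$. It is transitive on $\bar D$, because every $t$-orbit in $D$ contains an even point. So it remains to consider $x=0$.

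A one-sided germ at $0$ of an element of $\mathcal P$ fixing $0$ has the form $x\mapsto3^k\tau_q(x)$, for a unique $(k,q)\in\mathbb Z\times Q$. By the first two identities in (2), $\tau_q$ commutes with $x\mapsto x/3$ on $[-1,1]$. So these germs form a copy of $\mathbb Z\times Q$. Each is realised in $\mathcal P([0,1/3])$ or $\mathcal P([-1/3,0])$, according to the side. By Lemma 2.1(a), the resulting two-sided germ is realised in $S$. This proves the claim.

By Lemmas 3.3(b) and 2.1(a), (T4) applies. So an isomorphism $S(R_1)\cong S(R_2)$ is induced by a homeomorphism of $C$, which identifies the non-trivial groups $\Lambda_x^\pm$. This proves (4). ∎

**Proof of Corollary B.** Let $R_0$ be trivial, or let it be a subgroup of $F$ of type $\mathrm F_n$ but not $\mathrm F_{n+1}$, given by (T3). Since $F$ contains $F\times F$ and $\mathbb Z$, it contains a copy $R_k$ of $R_0\times\mathbb Z^k$ for each $k\ge0$.

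By Theorem A, the groups $S(R_k)$ have the required actions and finiteness properties. The abelianisations of $\mathbb Z\times F\times R_k$ have distinct finite ranks, so the $S(R_k)$ are pairwise non-isomorphic. ∎

## 7. Proof of Theorem C

We use the notation of [BS, §§2.1–2.3], where the following facts are proved.

* $G_n$ acts faithfully on $\mathbb R/\mathbb Z$ through binary expansions. It contains Thompson's group $T$ with its standard action, and $G_n'$ is simple.
* The stabiliser $L_n$ of $0$ is finitely generated. It consists of fractions $[t/s]$ of trees with vertices coloured $a$ or $b$, and any two such trees have a common right multiple.
* Rescaling $[0,1]$ to $[1/4,1/2]$ gives an embedding $\bar\iota:L_n\to L_n$.

Since $G_n$ contains $T$, it is locally moving. The group $G_n^+$ is a non-trivial normal subgroup of $G_n'$, so $G_n^+=G_n'$.

We check (FG). After conjugating by $T$, assume $I\subset[1/4,1/2]\subset I^+$. Let $g=[t/s]\in G_n(I)$, and let $r$ be the $a$-coloured tree with leaves $00,01,1$. Taking common right multiples, we may write $t=r(t_1\otimes t_2\otimes t_3)$ and $s=r(s_1\otimes s_2\otimes s_3)$.

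As $g$ preserves the three corresponding intervals, $t_i$ and $s_i$ have equally many leaves. The elements $g$ and $\bar\iota([t_2/s_2])$ act identically, so they are equal. Hence $G_n(I)\le\bar\iota(L_n)\le G_n(I^+)$, as required.

In [BS, §2.1.2], a right turn at an $a$-vertex acts on binary sequences by $A_1(x)=1x$. A right turn at a $b$-vertex acts by $B_1(\mu_jx)=\mu_{j+1}x$, where
$$\mu_1=0^{n-1},\qquad\mu_2=0^{n-2}1,\qquad\mu_n=10,\qquad\mu_{j+n}=11\mu_j .$$
For $i=1,2$, choose a fraction $g_i\in L_n$ whose source tree has rightmost branch coloured $aa$, and whose target tree has rightmost branch coloured $ab^i$. The numbers of leaves can be equalised by adding carets at the first leaf. Then $g_i(11x)=1\,B_1^i(x)$, so for all $m\ge0$,
$$g_i(1^{2m+3}\,0\,x)=1^{2m+3}\mu_i\,x .$$
Since $n\ge3$, the words $\mu_1,\mu_2$ both begin with $0$, and neither is a prefix of the other. So the dyadic intervals with addresses $1^{2m+3}0$ are horseshoes for $(g_1,g_2)$.

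Therefore $(\bar\iota g_1,\bar\iota g_2)$ has horseshoes converging to $1/2$ from the left. By Lemma 2.1(a), the same holds for a pair in $(G_n)_J$, where $J$ is an arc containing $[1/4,1/2]$. By Proposition 2.4, in any non-trivial action of $G_n'$ one of these two elements fails to be strictly differentiable from one side at some point. It is therefore not piecewise $C^1$. ∎
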